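\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=1pt,parsep=2pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\UC}{\mathrm{UC}_b(\Omega)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\as}{\mbox{-a.s.}}
\DeclareMathOperator*{\esssup}{ess\,sup}
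\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A Short Proof of the Second Order BSDE for Controlled Non-Markovian SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nutz's theorem that the value process of a controlled path-dependent SDE is characterized by a second order backward SDE. Dynamic programming is carried out on the Wiener space, where it shows that the value function is right-continuous along every path. The value process is then predictable, and its martingale part is identified by computing a quadratic variation. The argument does not need the original hypothesis that the state generates the Brownian filtration, and it yields well-posedness in class~(D) also for $p=1$. The minimality assertion of the theorem requires the exclusion of doubling strategies; we determine exactly when it holds.
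\end{abstract}

\section{Introduction}

Let a control $\nu$ act on the stochastic differential equation
\[
  dX_t=\mu(t,X,\nu_t)\,dt+\sigma(t,X,\nu_t)\,dW_t,\qquad 0\le t\le T,
\]
whose coefficients are Lipschitz functionals of the past of $X$, and suppose that $E[\xi(X)]$ is to be maximized. The laws of $X$ form a family $\cP$ which is in general not dominated. Nutz \cite[Theorem~6.4]{Nutz} showed that the dynamic value of this problem is a single process on the path space which solves a second order backward SDE (2BSDE) under all $P\in\cP$ at once, and that this equation characterizes it. Our purpose is to prove this result, including the construction of the value process, by a short argument from classical stochastic calculus.

The proof in \cite{Nutz} works with the laws. It assumes that $X$ generates the Brownian filtration, inverts the solution map, and uses the inverse to condition and paste elements of $\cP$, following \cite{STZdual}. The value process is then regularized by right limits as in \cite{NutzSoner}, and a further argument shows that the regularization is a modification. A later approach, based on analytic sets and measurable selection \cite{NvH,PTZ,PRS}, covers merely measurable rewards and, in \cite{PTZ,PRS}, nonlinear generators. It also relies on conditioning and pasting of laws and on regularization in time. Moreover, the 2BSDE of \cite{PTZ} is posed for $p>1$ and contains in general an additional orthogonal martingale.

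None of these operations is needed here. We paste controls on the Wiener space, once, and then use three observations.
\begin{enumerate}
\item For uniformly continuous $\xi$, dynamic programming implies that the value function $t\mapsto V_t(\omega)$ is right-continuous for \emph{every} path $\omega$. Thus there is nothing to regularize, and $V$ is predictable.
\item For general $\xi$, the value process is a quasi-sure uniform limit of such functions. Predictability and the class~(D) property pass to the limit.
\item The martingale part of a predictable supermartingale is continuous. Whether it is an integral with respect to the martingale part of the state can therefore be read off from quadratic variations. These depend only on the paths, so they can be computed on the Wiener space.
\end{enumerate}
As a by-product, the assumption on the filtration \cite[Assumption~2.1]{Nutz} disappears. This is of some interest because it can fail already for drift control with $\sigma\equiv1$, as noted in \cite{Nutz}. We also find that the value process is of class~(D) without the condition $p>1$. One assertion of \cite[Theorem~6.4]{Nutz}, minimality among \emph{all} solutions, is false as printed because doubling strategies are not excluded (Remark~\ref{rk:doubling}). We prove it under the usual admissibility condition and show that this condition is also necessary.

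Several ingredients are known. Dynamic programming under a fixed Wiener measure is classical, as is its use to derive regularity in time from regularity in space; see \cite{FlemingSoner}, and \cite{Peng} for the present control problem. Lemma~\ref{le:cond} is the pseudo-Markov property of \cite{FlemingSouganidis,CTT}, which also appears in \cite{Nutz}; the approximation in its proof is as in \cite{CTT}. The limit procedure in~(ii) was used for $G$-martingales in \cite{Song,Liu}. The definition of the integrand by pathwise covariations, the device of switching controls slightly after time $t$, and the final verification come from \cite{STZ,NutzSoner}. For Markovian BSDEs, the absence of an orthogonal martingale was obtained in \cite{Reveillac} by a different covariation argument. Our contribution lies in~(i) and~(iii), and in the observation that they make the analysis of the laws unnecessary.

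Section~\ref{se:value} introduces the value function, and Section~\ref{se:dpp} contains the dynamic programming argument. In Section~\ref{se:ext} we pass to general rewards. The main theorem is stated and proved in Section~\ref{se:2bsde}.

\section{The Control Problem and Its Value Function}\label{se:value}

\subsection{Notation}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$, and set $\|\omega\|_t=\sup_{r\le t}|\omega_r|$. We write $\UC$ for the bounded uniformly continuous functions on $\Omega$, $B$ for the canonical process and $\F=(\cF_t)$ for its raw filtration. The Wiener measure is $P_0$, and $\bH=(\cH_t)$ is the $P_0$-augmentation of $\F$. The symbol $E$ and the abbreviations ``a.s.'' and ``a.e.'' refer to $P_0$ unless another measure is named. For standard results such as the Doob--Meyer decomposition and It\^o's representation theorem, see \cite{Protter}.

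The path $w\otimes_t w'$ follows $w$ up to time $t$ and has the increments of $w'$ afterwards. For a function $F$ on $\Omega$, put $F^{t,w}=F(w\otimes_t\cdot\,)$. Since Brownian increments are independent, $(w,w')\mapsto w\otimes_t w'$ maps $P_0\otimes P_0$ to $P_0$. Fubini's theorem thus gives, for a Borel set $A$ and a bounded Borel function $F$,
\begin{gather}
  P_0(A)=1\quad\Longrightarrow\quad P_0\{w\otimes_t B\in A\}=1\quad\mbox{for a.e.\ }w,\label{eq:fubini}\\
  E[F|\cH_t](w)=E[F^{t,w}]\quad\mbox{for a.e.\ }w.\label{eq:condexp}
\end{gather}

\subsection{The State Equation}

Let $U\subseteq\R^m$ be a nonempty Borel set. The coefficients $\mu$ and $\sigma$ are Borel functions on $[0,T]\times\Omega\times U$ with values in $\R^d$ and $\R^{d\times d}$, such that
\begin{equation}\label{eq:lip}
  |\mu(t,\omega,u)-\mu(t,\omega',u)|+|\sigma(t,\omega,u)-\sigma(t,\omega',u)|\le L\|\omega-\omega'\|_t
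\end{equation}
for a constant $L$. No boundedness, and no continuity in $t$ or $u$, is assumed. The set $\cU$ of controls, supposed nonempty, consists of the $U$-valued $\F$-progressive processes $\nu$ satisfying
\begin{equation}\label{eq:adm}
  \int_0^T\big(|\mu(r,0,\nu_r(w))|+|\sigma(r,0,\nu_r(w))|^2\big)\,dr<\infty\quad\mbox{for all }w\in\Omega.
\end{equation}
By~\eqref{eq:lip}, the zero path in~\eqref{eq:adm} may be replaced by any other path. For $(t,\omega,\nu)\in[0,T]\times\Omega\times\cU$, let $X^{t,\omega,\nu}$ be the a.s.\ unique continuous $\bH$-adapted process $X$ which equals $\omega$ on $[0,t]$ and satisfies
\begin{equation}\label{eq:sde}
  X_s=\omega_t+\int_t^s\mu(r,X,\nu_r)\,dr+\int_t^s\sigma(r,X,\nu_r)\,dB_r,\qquad t\le s\le T.
\end{equation}
It depends on $\nu$ only through the restriction to $[t,T]$. We set
\[
  X^\nu=X^{0,0,\nu},\qquad P^\nu=P_0\circ(X^\nu)^{-1},\qquad \cP=\{P^\nu:\nu\in\cU\}.
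\]

In \cite{Nutz}, the state starts at some $x\in\R^d$ and is translated back to the origin before its law is taken. This amounts to evaluating $\mu$, $\sigma$ and $\xi$ at $x+\omega$ instead of $\omega$, so no generality is lost by starting at zero. Our $\xi$, $\cP$ and $\cE$ correspond to $\xi^x$, $\cP_x$ and $\cE^x$ in that paper.

\subsection{The Value Function}

Let $\cU^t$ be the set of $\nu\in\cU$ whose restriction to $[t,T]$ depends only on the increments of the path after $t$. Then $\cU^0=\cU$, and $\nu^{t,w}\in\cU^t$ for all $\nu\in\cU$ and $w\in\Omega$.

\begin{definition}
For $\xi\in\UC$, the reward and the value function are
\[
  J_t(\omega,\nu)=E[\xi(X^{t,\omega,\nu})],\qquad V_t(\omega)=V^\xi_t(\omega)=\sup_{\nu\in\cU^t}J_t(\omega,\nu).
\]
\end{definition}

This is the function of \cite[Definition~2.4]{Nutz}. Note that $V_T=\xi$ and $V_0=\sup_{P\in\cP}E^P[\xi]$.

\begin{lemma}\label{le:equi}
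There is a bounded nondecreasing function $\rho$ with $\rho(0+)=0$ such that
\begin{equation}\label{eq:equi}
  |J_t(\omega,\nu)-J_t(\omega',\nu)|\le\rho(\|\omega-\omega'\|_t)\quad\mbox{for all }t,\omega,\omega',\nu.
\end{equation}
Consequently, $V_t$ satisfies the same estimate and is $\cF_t$-measurable, and for each $t$ there is a sequence $\nu^n\in\cU^t$ with $V_t=\sup_n J_t(\cdot,\nu^n)$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\delta=\|\omega-\omega'\|_t$, $D=X^{t,\omega,\nu}-X^{t,\omega',\nu}$ and $\tau=\inf\{r\ge t:|D_r|\ge k\}$. By~\eqref{eq:lip} and the inequalities of Doob and Cauchy--Schwarz, the bounded function $f(s)=E[\|D\|^2_{s\wedge\tau}]$ satisfies
\[
  f(s)\le3\delta^2+3L^2(T+4)\int_t^s f(r)\,dr,\qquad t\le s\le T.
\]
Gronwall's lemma and $k\to\infty$ give $E[\|D\|_T^2]\le C\delta^2$ with $C=C(L,T)$. Hence $P_0\{\|D\|_T>\sqrt\delta\}\le C\delta$, and~\eqref{eq:equi} holds with
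$\rho(\delta)=\rho_\xi(\sqrt\delta)+2\|\xi\|_\infty\min(C\delta,1)$,
where $\rho_\xi$ is the minimal modulus of continuity of $\xi$.

To obtain $(\nu^n)$, collect a maximizing sequence for each point of a countable dense subset of $\Omega$. Then $V_t$ and $\sup_nJ_t(\cdot,\nu^n)$ are continuous and agree on that subset.
\end{proof}

\section{Dynamic Programming on the Wiener Space}\label{se:dpp}

In this section $\xi\in\UC$ is fixed and $P_0$ is the only measure.

\begin{theorem}\label{th:dpp}
Let $(s,\omega,\nu)\in[0,T]\times\Omega\times\cU$ and $X=X^{s,\omega,\nu}$.
\begin{enumerate}
\item Given $t\in[s,T]$ and $\eps>0$, there is $\nu'\in\cU$ such that $X'=X^{s,\omega,\nu'}$ agrees with $X$ on $[0,t]$ and $E[\xi(X')|\cH_t]\ge V_t(X)-\eps$ a.s.
\item The process $(V_t(X))_{s\le t\le T}$ is an $\bH$-supermartingale.
\item All paths of $V$ are right-continuous, and $V$ is $\F$-predictable.
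\end{enumerate}
\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{le:cond}
Let $X=X^{s,\omega,\nu}$ and $t\in[s,T]$. Then, for a.e.\ $w$,
\[
  E[\xi(X)|\cH_t](w)=J_t\big(X(w),\nu^{t,w}\big)\le V_t(X(w)).
\]
\end{lemma}

\begin{proof}
Abbreviate $F^w=F^{t,w}$. Set $H_r=\sigma(r,X,\nu_r)$ and $I=\int_t^\cdot H\,dB$, using Borel versions of $X$ and $I$. Each $X_r$ is a.s.\ equal to an $\cF_r$-measurable random variable. Apply~\eqref{eq:fubini} to these equalities for rational $r$. By continuity it follows that, for a.e.\ $w$, the process $X^w$ is $\bH$-adapted and a.s.\ equal to $X(w)$ on $[0,t]$.

Choose $\F$-adapted step processes $H^n$, on deterministic partitions of $[t,T]$, such that a.s.
\[
  \int_t^T|H^n_r-H_r|^2\,dr\to0\qquad\mbox{and}\qquad\int_t^\cdot H^n\,dB\to I\quad\mbox{uniformly}.
\]
As $w\otimes_tB$ and $B$ have the same increments after $t$, we have the identity of finite sums $(\int_t^\cdot H^n\,dB)^w=\int_t^\cdot(H^n)^w\,dB$. By~\eqref{eq:fubini}, for a.e.\ $w$, both convergences remain true a.s.\ with the superscript $w$. Therefore
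\[
  I^w=\int_t^\cdot H^w_r\,dB_r=\int_t^\cdot\sigma(r,X^w,\nu^w_r)\,dB_r\quad\mbox{a.s.}
\]
Finally, apply~\eqref{eq:fubini} to the equation $X=X_t+\int_t^\cdot\mu(r,X,\nu_r)\,dr+I$ on $[t,T]$. We see that, for a.e.\ $w$, the process $X^w$ solves~\eqref{eq:sde} with data $(t,X(w),\nu^w)$. The claimed equality now follows from uniqueness and~\eqref{eq:condexp}. The inequality holds because $\nu^w\in\cU^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dpp}]
(i) Take $(\nu^n)$ from Lemma~\ref{le:equi} and let $\kappa$ be the first index $n$ with $J_t(X,\nu^n)>V_t(X)-\eps$. Then $\kappa$ is $\cH_t$-measurable; we change it on a nullset to make it $\cF_t$-measurable. Define $\nu'=\nu$ on $[0,t)$ and $\nu'=\nu^\kappa$ on $[t,T]$. Since~\eqref{eq:adm} is a pathwise condition, $\nu'\in\cU$. We have $X'=X$ on $[0,t]$ by uniqueness, and $(\nu')^{t,w}=\nu^{\kappa(w)}$ on $[t,T]$. Hence Lemma~\ref{le:cond} shows that $E[\xi(X')|\cH_t](w)=J_t(X(w),\nu^{\kappa(w)})$ for a.e.\ $w$, which gives the claim.

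(ii) Let $s\le r\le t$ and take $X'$ from~(i). By Lemma~\ref{le:cond} at time $r$,
\[
  E[V_t(X)|\cH_r]-\eps\le E[\xi(X')|\cH_r]\le V_r(X')=V_r(X),
\]
and $\eps>0$ is arbitrary.

(iii) Let $s<T$. The supermartingale in~(ii) starts at $V_s(\omega)$ and ends at $\xi(X)$, so that
\begin{equation}\label{eq:sandwich}
  J_s(\omega,\nu)\le E[V_t(X)]\le V_s(\omega),\qquad s\le t\le T.
\end{equation}
On the other hand, $X$ is continuous and equals $\omega$ on $[0,s]$. Lemma~\ref{le:equi} and dominated convergence thus yield
\[
  \big|E[V_t(X)]-V_t(\omega)\big|\le E\big[\rho(\|X-\omega\|_t)\big]\to0\quad\mbox{as }t\downarrow s.
\]
Together,
\[
  J_s(\omega,\nu)\le\liminf_{t\downarrow s}V_t(\omega)\le\limsup_{t\downarrow s}V_t(\omega)\le V_s(\omega).
\]
Taking the supremum over $\nu$ proves right-continuity. In particular, $V$ is a Borel function on $[0,T]\times\Omega$. It is unchanged by composition with $(t,\omega)\mapsto(t,\omega_{\cdot\wedge t})$. This map is a continuous adapted process, hence predictable, and so $V$ is predictable.
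\end{proof}

Taking the supremum over $\nu\in\cU^s$ in~\eqref{eq:sandwich} also gives the pathwise dynamic programming principle of \cite[Theorem~3.2]{Nutz}.

\section{Extension and Path Regularity}\label{se:ext}

A set is \emph{polar} if it is null under every $P\in\cP$, and a property holds \emph{quasi-surely} (q.s.) if it holds outside a polar set. For $p\ge1$, let $\bL^p$ be the closure of $\UC$ among the $\cF_T$-measurable random variables under the norm $\sup_{P\in\cP}E^P[|\xi|^p]^{1/p}$, with q.s.\ equal variables identified. We write $\|\cdot\|$ for the norm of $\bL^1$ and note that $\bL^p\subseteq\bL^1$.

Let $\cG_t$ be generated by $\cF_{t+}$ and the polar sets, $\G=(\cG_t)$, and
\[
  \cP(\cG_t,P)=\{P'\in\cP:\ P'=P\mbox{ on }\cG_t\}.
\]
Stochastic calculus under $P$ takes place in the $P$-augmentation $\G^P$ of $\G$. This filtration satisfies the usual conditions, and its stopping times are $P$-a.s.\ equal to $\G$-stopping times. A c\`adl\`ag process $Y$ is of \emph{class} (D,$\cP$) if the variables $Y_\tau$, for $\G$-stopping times $\tau\le T$, are uniformly integrable under each $P\in\cP$.

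Let $P=P^\nu$. As $\bH$ is right-continuous and complete,
\begin{equation}\label{eq:pull}
  \{X^\nu\in A\}\in\cH_t\quad\mbox{for all }A\in\cG^P_t.
\end{equation}
Hence $\cG_0$ is $P$-trivial, and a $\G$-adapted process $S$ is a $P$-supermartingale whenever $S\circ X^\nu$ is an $\bH$-supermartingale.

\begin{theorem}\label{th:ext}
For each $t$, the map $\xi\mapsto V^\xi_t$ extends uniquely to a $1$-Lipschitz map on $\bL^1$. For $\xi\in\bL^1$, there is a q.s.\ unique c\`adl\`ag process $\cE(\xi)$ with $\cE_t(\xi)=V^\xi_t$ q.s.\ for all $t$. It is $\G$-predictable and of class {\rm(D,$\cP$)}, and $\cE(\xi)\circ X^\nu$ is an $\bH$-supermartingale for all $\nu\in\cU$. Moreover, for all $t$ and $P\in\cP$,
\begin{equation}\label{eq:rep}
  \cE_t(\xi)=\esssup_{P'\in\cP(\cG_t,P)}E^{P'}[\xi|\cG_t]\quad P\as
\end{equation}
\end{theorem}

Here and below, essential suprema and infima are taken under $P$.

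\begin{proof}
Let $\phi,\psi\in\UC$. The definition of $V$ gives $|V^\phi-V^\psi|\le V^{|\phi-\psi|}$. By Theorem~\ref{th:dpp}, the right-hand side is, under each $P\in\cP$, a nonnegative right-continuous supermartingale starting at $\|\phi-\psi\|$. Optional sampling and the maximal inequality yield
\begin{equation}\label{eq:max}
\begin{gathered}
  E^P\big[|V^\phi_\tau-V^\psi_\tau|\big]\le\|\phi-\psi\|,\\
  \lambda\,P\big\{\textstyle\sup_t|V^\phi_t-V^\psi_t|>\lambda\big\}\le\|\phi-\psi\|
\end{gathered}
\end{equation}
for all stopping times $\tau\le T$ and $\lambda>0$. The first inequality provides the extension.

Given $\xi\in\bL^1$, choose $\xi_n\in\UC$ with $\|\xi_n-\xi\|\le4^{-n}$. By the second inequality with $\lambda=2^{-n}$ and the Borel--Cantelli lemma, $V^{\xi_n}$ converges uniformly in $t$ outside a polar set. Enlarging this set, we may assume that each $V^{\xi_n}$ has left limits outside it, as these are right-continuous supermartingales under every $P$. Let $Y$ be the limit, set to zero on the polar set. Then $Y$ is c\`adl\`ag and $\G$-predictable, and Fatou's lemma in~\eqref{eq:max} gives
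\begin{equation}\label{eq:approx}
  E^P\big[|Y_\tau-V^{\xi_n}_\tau|\big]\le4^{-n}\quad\mbox{for all }P,\ \tau,\ n.
\end{equation}
Thus $Y_t=V^\xi_t$ q.s.; in particular, $Y_T=\xi$. Since each $V^{\xi_n}$ is bounded, \eqref{eq:approx} shows that $Y$ is of class (D,$\cP$). It also shows that $Y\circ X^\nu$ inherits the supermartingale property from $V^{\xi_n}\circ X^\nu$. We set $\cE(\xi)=Y$; uniqueness follows from right-continuity.

It remains to prove~\eqref{eq:rep} for $t<T$. Denote its right-hand side by $S$. As $Y$ is a supermartingale under every $P'\in\cP$, we have $S\le Y_t$ $P$-a.s. Write $P=P^\nu$ and let $s\in(t,T]$. Theorem~\ref{th:dpp}(i), applied to $X^\nu$ at time $s$ with reward $\xi_n$ and $\eps=4^{-n}$, gives $P'\in\cP$ such that $P'=P$ on $\cF_s$ and $E^{P'}[\xi_n]\ge E^P[V^{\xi_n}_s]-4^{-n}$. Since $s>t$, we have $P'\in\cP(\cG_t,P)$. Therefore, by~\eqref{eq:approx},
\[
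  E^P[S]\ge E^{P'}[\xi]\ge E^P[Y_s]-3\cdot4^{-n}.
\]
Let $n\to\infty$ and then $s\downarrow t$. Right-continuity and uniform integrability yield $E^P[S]\ge E^P[Y_t]$, whence $S=Y_t$ $P$-a.s.
\end{proof}

\section{Characterization by the 2BSDE}\label{se:2bsde}

Stricker's theorem states that a semimartingale remains one in any smaller filtration to which it is adapted \cite[Chapter~II]{Protter}. Applied to $X^\nu$, it shows in view of~\eqref{eq:pull} that $B$ is a continuous semimartingale under each $P\in\cP$. We denote its local martingale part by $M^P$, and the $P$-augmentation of $\F$ by $\overline{\F}^P$. Increasing processes are c\`adl\`ag and start at zero. The following is the notion of solution in \cite[Definition~6.3]{Nutz}.

\begin{definition}
Let $Y$ be a real-valued c\`adl\`ag $\G$-adapted process, and let $Z$ be an $\R^d$-valued $\G$-predictable process with $\int_0^TZ^\top d\br{B}\,Z<\infty$ q.s. The pair $(Y,Z)$ is a \emph{solution} with terminal value $\xi$ if there are $\overline{\F}^P$-adapted increasing processes $K^P$, $P\in\cP$, with $E^P[K^P_T]<\infty$, such that for all $P\in\cP$ and $t\in[0,T]$,
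\begin{gather}
  Y_t=\xi-\int_t^TZ_s\,dM^P_s+K^P_T-K^P_t\quad P\as,\label{eq:2bsde}\\
  \essinf_{P'\in\cP(\cG_t,P)}E^{P'}\big[K^{P'}_T-K^{P'}_t\big|\cG_t\big]=0\quad P\as\label{eq:min}
\end{gather}
We call a solution \emph{admissible} if $\int Z\,dM^P$ is a $P$-supermartingale for all $P\in\cP$.
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $\sigma$ take values in the invertible matrices and let $\xi\in\bL^1$.
\begin{enumerate}
\item There is a $\G$-predictable process $Z^\xi$ such that, under every $P\in\cP$,
\begin{equation}\label{eq:Z}
  Z^\xi=\big(d\br{B}\big)^{-1}\,d\br{B,\cE(\xi)}.
\end{equation}
It is unique up to a set which is $dt\times P$-null for all $P\in\cP$.
\item The pair $(\cE(\xi),Z^\xi)$ is the minimal admissible solution. More precisely, it is an admissible solution, and an arbitrary solution $(Y,Z)$ satisfies $\cE(\xi)\le Y$ q.s.\ if and only if it is admissible.
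\item Every solution $(Y,Z)$ with $Y$ of class {\rm(D,$\cP$)} equals $(\cE(\xi),Z^\xi)$.
\end{enumerate}
In particular, for all $p\ge1$ and $\xi\in\bL^p$, the pair $(\cE(\xi),Z^\xi)$ is the unique solution of class {\rm(D,$\cP$)}.
\end{theorem}

\begin{remark}\label{rk:doubling}
In \cite[Theorem~6.4(ii)]{Nutz}, the inequality $\cE(\xi)\le Y$ is asserted for all solutions. This cannot hold. Take $d=1$, $\mu=0$, $\sigma=1$ and $\xi=0$, so that $\cP=\{P_0\}$ and $\cE(\xi)=0$. The process $N_t=\int_0^t(T-s)^{-1/2}\,dB_s$, $t<T$, is a Brownian motion run on a clock that tends to infinity, so it reaches the level $1$ at a time $\tau<T$ a.s. Then
\[
  Y_t=N_{t\wedge\tau}-1,\qquad Z_t=(T-t)^{-1/2}\mathbf{1}_{\{t\le\tau\}},\qquad K^{P_0}=0
\]
define a solution with $Y_0=-1$. Admissibility is the customary way to exclude such doubling strategies; see, e.g., \cite{NeufeldNutz}. By Theorem~\ref{th:main}(ii), it retains every solution for which the original assertion is true.
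\end{remark}

We shall use the pathwise integral of Bichteler \cite[Theorem~7.14]{Bichteler}; see also \cite{Karandikar}. Let $S$ be a c\`adl\`ag semimartingale and $H$ a c\`adl\`ag adapted process. Let $H^n$ be the step process which starts at $H_0$ and is reset to the current value of $H$ whenever the two differ by more than $2^{-n}$. The result states that the finite sums $\int H^n_-\,dS$ converge to $\int H_-\,dS$ uniformly on $[0,T]$, almost surely.

By integration by parts, a covariation $[S,S']$ is therefore the almost sure uniform limit of adapted processes computed from the paths of $S$ and $S'$ alone. If $S$ and $S'$ are $\G$-adapted and are semimartingales under all $P\in\cP$, this limit (set to zero on the polar set where it fails to exist) is a $\G$-adapted version of $[S,S']$ for all $P$ simultaneously. If moreover $S\circ X^\nu$ and $S'\circ X^\nu$ are $\bH$-semimartingales, then
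\begin{equation}\label{eq:transfer}
  [S,S']\circ X^\nu=[S\circ X^\nu,S'\circ X^\nu]\quad\mbox{a.s.}
\end{equation}
As usual, $[S]=[S,S]$ and $[S]^c=[S]-\sum(\Delta S)^2$.

\begin{lemma}\label{le:brackets}
In the setting of Theorem~\ref{th:main}, let $Y=\cE(\xi)$. Quasi-surely, $[B]$ is absolutely continuous with a $dt$-a.e.\ invertible density. Moreover, there is a $\G$-predictable process $Z$ such that, quasi-surely,
\begin{equation}\label{eq:brackets}
  d[B,Y]=d[B]\,Z\qquad\mbox{and}\qquad d[Y]^c=Z^\top d[B]\,Z.
\end{equation}
\end{lemma}

\begin{proof}
After a change on a polar set, $[B]$ and $[B,Y]$ are continuous and $\G$-adapted. With $t_n=(t-1/n)^+$, define
\[
  Z_t=\lim_{n\to\infty}\big([B]_t-[B]_{t_n}\big)^{-1}\big([B,Y]_t-[B,Y]_{t_n}\big)
\]
where the inverses exist for large $n$ and the limit exists in $\R^d$, and $Z_t=0$ elsewhere. Then $Z$ is $\G$-predictable.

Fix $\nu\in\cU$ and write $X=X^\nu$ and $\sigma_t=\sigma(t,X,\nu_t)$. By Theorem~\ref{th:ext}, $Y\circ X$ is a c\`adl\`ag supermartingale in the Brownian filtration $\bH$. It is therefore the sum of a finite variation process and an integral $\int H^\top dB$ with $\int_0^T|H_t|^2\,dt<\infty$. By~\eqref{eq:transfer}, we have a.s.
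\[
  [B]\circ X=\int\sigma_t\sigma_t^\top dt,\quad
  [B,Y]\circ X=\int\sigma_tH_t\,dt,\quad
  [Y]^c\circ X=\int|H_t|^2\,dt.
\]
Lebesgue's differentiation theorem gives $\sigma_t^\top(Z_t\circ X)=H_t$ for $dt\times P_0$-a.e.\ $(t,w)$. Hence all assertions hold at the path $X(w)$ for a.e.\ $w$; that is, they hold $P^\nu$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Z^\xi$ be the process from Lemma~\ref{le:brackets}. Since $B$ is continuous, \eqref{eq:Z} is the first identity in~\eqref{eq:brackets}, and it determines $Z^\xi$ because the density of $[B]$ is invertible. This proves~(i).

\emph{Step 1: The decomposition.} Write $(Y,Z)=(\cE(\xi),Z^\xi)$ and fix $P\in\cP$. As $Y$ is a supermartingale of class~(D), it has a Doob--Meyer decomposition $Y=Y_0+N-K^P$, where $N$ is a martingale and $K^P$ is predictable, increasing and integrable. In particular, $K^P_t$ is $\cG^P_{t-}$-measurable for $t>0$, so that $K^P$ is $\overline{\F}^P$-adapted.

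Since $Y$ is predictable, so is $N$. Thus the jumps of $N$ equal their predictable projection, which vanishes for a martingale; that is, $N$ is continuous. It follows that
\[
  \br{N}=[Y]^c,\qquad\br{M^P,N}=[B,Y],\qquad\br{M^P}=[B].
\]
By~\eqref{eq:brackets}, we obtain $\int_0^TZ^\top d[B]\,Z=\br{N}_T<\infty$ and
\[
  \Big\langle N-\int Z\,dM^P\Big\rangle=[Y]^c-2\int Z^\top d[B,Y]+\int Z^\top d[B]\,Z=0.
\]
Hence $\int Z\,dM^P$ equals the martingale $N$, and~\eqref{eq:2bsde} holds.

\emph{Step 2: Existence and uniqueness.} Consider any pair $(Y,Z)$ satisfying~\eqref{eq:2bsde} for which $\int Z\,dM^P$ is a martingale under every $P\in\cP$. Then
\[
  E^{P'}\big[K^{P'}_T-K^{P'}_t\big|\cG_t\big]=Y_t-E^{P'}[\xi|\cG_t]\quad P\as,\quad P'\in\cP(\cG_t,P).
\]
By~\eqref{eq:rep}, the left-hand side of~\eqref{eq:min} equals $Y_t-\cE_t(\xi)$. So for such a pair, \eqref{eq:min} is equivalent to $Y=\cE(\xi)$ q.s. Together with Step~1, this shows that $(\cE(\xi),Z^\xi)$ is an admissible solution.

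Now let $(Y,Z)$ be a solution with $Y$ of class (D,$\cP$). The local martingale $\int Z\,dM^P=Y-Y_0+K^P$ is then of class~(D), hence a martingale, and we conclude that $Y=\cE(\xi)$. Taking the covariation with $B$ in~\eqref{eq:2bsde} shows that $Z$ satisfies~\eqref{eq:Z}. This proves~(iii). The last assertion of the theorem follows because $\cE(\xi)$ is of class (D,$\cP$) by Theorem~\ref{th:ext}.

\emph{Step 3: Minimality.} Let $(Y,Z)$ be any solution, and recall that $Y_0$ is $P$-a.s.\ constant for each $P\in\cP$. If the solution is admissible, then $Y$ is a supermartingale with terminal value $\xi$ under every $P'\in\cP$. Thus $Y_t\ge\cE_t(\xi)$ q.s.\ by~\eqref{eq:rep}, and this holds for all $t$ at once by right-continuity. Conversely, if $Y\ge\cE(\xi)$, then
\[
  \int_0^tZ\,dM^P=Y_t-Y_0+K^P_t\ge E^P[\xi|\cG_t]-Y_0\quad P\as
\]
A local martingale bounded from below by a martingale is a supermartingale, by Fatou's lemma. Hence the solution is admissible, and~(ii) is proved.
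\end{proof}

\end{document}
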